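\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Straight Lines on Determinantal Varieties]
{Straight Lines and the Minimality of Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real $p\times q$ matrices of a fixed rank form a regular minimal submanifold of $\mathbb R^{pq}$, by a theorem of Bordemann, Choe and Hoppe and of Kozhasov. It is shown that the textbook proof of regularity, carried out in suitable orthonormal bases, already proves minimality: the coordinate curves through the given point are mutually perpendicular straight lines.\\

\noindent{\it Keywords}: determinantal variety, minimal submanifold, Schur complement\\
{\it MSC}: 53A10, 49Q05
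\end{abstract}

\maketitle

\section{Introduction}
Let $M_{pq}\cong\mathbb R^{pq}$, $p\geq q$, be the space of real $p\times q$ matrices with the inner product
\begin{equation}
\langle X,Y\rangle=\tr(X^TY),
\end{equation}
for which the matrix units $E_{ij}$ are orthonormal. Write $Z_r$ for the set of matrices of rank exactly $r$. The {\it determinantal variety} $\Sigma_{pq}$ is the cone $Z_0\cup\dots\cup Z_{q-1}$, and these $Z_r$ are its {\it strata}.

The minimality of the hypersurface $\det X=0$ was found by Tkachev \cite{T} (see also \cite{CH}). The general case is due to Bordemann, Choe and Hoppe \cite{BCH} and, independently, to Kozhasov \cite{K}. The proofs in \cite[\S2]{BCH} and \cite{K} compute with the inverse of the induced metric in a parametrization. One can also take the trace of the Weingarten map calculated in \cite{AMT}, \cite{FL}. The simplest earlier proof known to us is the one in \cite[\S3]{BCH}. It takes the regularity of $Z_r$ as given, produces tangent vectors from lines $X+tY$, deduces a condition on normal vectors, constructs a reflection that reverses them, and applies a theorem on helicoidal sets.

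The proof below consists of the regularity argument and one observation about the chart it produces. It needs no normal vectors, no reflection and no calculation of a metric or a second fundamental form. Its ingredients are old. The chart is the usual one given by the Schur complement \cite[Example 5.30]{L}; it is used for other purposes, in bases adapted to a point, in \cite{KL}, \cite{AM}, \cite{CJZ}. The lines are among those of \cite[\S3]{BCH}, and it is classical that a surface with perpendicular asymptotic directions is minimal. What we add is the remark that the axes of this chart are perpendicular straight lines, which by itself gives the whole result:

\begin{theorem}[\cite{BCH}, \cite{K}]\label{main}
For each $r$ with $0\leq r\leq q-1$, the stratum $Z_r$ of $\Sigma_{pq}$ is a regular submanifold of $M_{pq}$, of dimension $r(p+q-r)$, whose mean curvature vector vanishes everywhere.
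\end{theorem}

\section{Straight-Line Proof}
\noindent Recall that a submanifold of euclidean space, parametrized locally by $F(x^1,\dots,x^n)$, has mean curvature vector
\begin{equation}\label{H}
H=\sum_{\mu,\nu}g^{\mu\nu}(\partial_\mu\partial_\nu F)^\perp,
\end{equation}
where $(g^{\mu\nu})$ is the inverse of $g_{\mu\nu}=\langle\partial_\mu F,\partial_\nu F\rangle$ and $\perp$ denotes the normal component.

\begin{proof}[Proof of Theorem \ref{main}]
As $Z_0$ is a point, let $r\geq1$, and fix $X\in Z_r$. Choose $U\in O(p)$ and $V\in O(q)$ whose first $r$ columns span the column space and the row space of $X$, respectively. The map $Y\mapsto U^TYV$ is a linear isometry of $M_{pq}$ that preserves rank. After applying it we may assume that
\begin{equation}\label{X}
X=\begin{pmatrix}A_0&0\\0&0\end{pmatrix},\qquad A_0\ \text{an invertible $r\times r$ matrix.}
\end{equation}

Consider the open neighborhood of $X$ in $M_{pq}$ on which the upper left $r\times r$ block $A$ is invertible. Subtracting $CA^{-1}$ times the first block row from the second shows that
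$$
\rank\begin{pmatrix}A&B\\C&D\end{pmatrix}=r+\rank(D-CA^{-1}B).
$$
In this neighborhood $Z_r$ is therefore the smooth graph $D=CA^{-1}B$. So it is a regular submanifold, parametrized by the $r(p+q-r)$ entries of $A,B,C$:
\begin{equation}\label{F}
F(A,B,C)=\begin{pmatrix}A&B\\C&CA^{-1}B\end{pmatrix}.
\end{equation}

Now start at $(A_0,0,0)$ and vary a single entry. {\it At least one of $B$ and $C$ remains zero, hence so does $CA^{-1}B$.} The coordinate curves through $X$ are thus the straight lines
$$
t\mapsto X+tE_{ij}\qquad(i\leq r\ \text{or}\ j\leq r,\quad |t|\ \text{small}).
$$
Their velocities are orthonormal and their accelerations vanish. That is, at $X$ we have $g_{\mu\nu}=\delta_{\mu\nu}$ and $\partial_\mu^2F=0$ for every $\mu$, so $H=0$ by (\ref{H}).
\end{proof}

\section{Generalizations}
\noindent The last step used only that the coordinate curves through $X$ are straight and that $g_{\mu\nu}$ is diagonal and invertible at $X$. Several known extensions of Theorem \ref{main} follow in the same way.\\

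\noindent\textbf{1.} For {\it complex} matrices with the inner product $\mathrm{Re}\tr(X^\dagger Y)$, bring $X$ to the form (\ref{X}) by unitary $U$ and $V$. Take the real and imaginary parts of the entries of $A,B,C$ as coordinates. The rest of the proof is unchanged, and no K\"ahler geometry is needed (cp.~\cite[\S5]{BCH}).\\

\noindent\textbf{2.} In the {\it pseudo-euclidean} setting of \cite[\S5]{BCH} the scalar product is $(X,Y)=\tr(\zeta X^T\eta Y)$, where $\eta$ and $\zeta$ are diagonal with entries $\pm1$. Suppose that the column space of $X\in Z_r$ is nondegenerate for $\eta$ and its row space is nondegenerate for $\zeta$. Choose an $\eta$-orthonormal basis $(u_i)$ of $\mathbb R^p$ and a $\zeta$-orthonormal basis $(v_j)$ of $\mathbb R^q$ whose first $r$ vectors span these two spaces. In the basis $u_iv_j^T$ of $M_{pq}$ the matrix $X$ has the form (\ref{X}), and
$$
(u_iv_j^T,u_kv_l^T)=(u_i^T\eta u_k)(v_j^T\zeta v_l)=\pm\delta_{ik}\delta_{jl}.
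$$
The chart (\ref{F}) then has $g_{\mu\nu}=\pm\delta_{\mu\nu}$ and $\partial_\mu^2F=0$ at $X$. Hence $Z_r$ is nondegenerate at $X$ and $H=0$ there.\\

\noindent\textbf{3.} For {\it skew-symmetric} matrices of fixed rank, inside the space of all skew-symmetric matrices (cp.~\cite{K}), take $U=V$. The graph is now $D=-B^TA^{-1}B$ with $A$ skew-symmetric, and the coordinates are the entries of $B$ and the entries of $A$ above the diagonal. If $B$ has at most one nonzero entry, then $B^TA^{-1}B=0$, because the skew-symmetric matrix $A^{-1}$ has zero diagonal. The coordinate curves through $X$ are therefore the perpendicular lines $X+t(E_{ij}-E_{ji})$ with $i<j$ and $i\leq r$, and again $H=0$.\\

A further extension of Theorem \ref{main}, to all vexillary matrix Schubert varieties, was conjectured in \cite{LPY1} and recently established by Lee, Park and Yeon \cite{LPY2}. We have seen only the statement of that result, so the comparison made in the Introduction does not cover its proof.

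\end{document}
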